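# A Short Proof of the Capacity Regions of the Deterministic ZS and ZZ Networks

Claude

*Autonomous unpublished manuscript*

***Abstract*—** Mohajer, Diggavi, Fragouli and Tse determined the capacity regions of two linear deterministic relay-interference networks, called ZS and ZZ. We give a short, self-contained proof of both results. The signal levels of a Z channel can be arranged on a line so that one direct link occupies a prefix, the other a suffix, and the cross link an interval. With this ordering, each coding theorem reduces to choosing one integer, and each outer bound follows by counting. No network decomposition, case analysis of the gains, or entropy inequality is needed. The codes have block length one at every integer rate pair, and the converse is strong.

***Index Terms*—** Relay-interference network, deterministic model, two unicast sessions, interference neutralization, strong converse.

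## I. INTRODUCTION

When two information flows cross the same wireless relays, each interferes with the other. The relays can keep the flows apart, or they can let them mix and arrange for the mixture to be undone later. The linear deterministic model of Avestimehr, Diggavi and Tse [4] is a noiseless setting in which these options can be compared exactly.

Mohajer, Diggavi, Fragouli and Tse [1] characterized the capacity regions of the two-layer ZS and ZZ networks in this model, and introduced interference neutralization for the latter. They gave entropy arguments for the converses and outlined the coding schemes. The complete proofs are in their journal paper [2], which combines genie-aided outer bounds with network decomposition. There the ZS network is cut into a line network and a diamond network, which are then analyzed separately. For the ZZ network, the messages are split into functional and private parts, and one relay decodes a function of the functional parts. The same authors treated longer cascades of Z channels in [3], by counting the signals that remain free of interference.

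In this paper we prove both theorems of [1] from one observation: a reordering of the levels turns the three links of a Z channel into three intervals. Placing the two direct signals at opposite ends of the line gives both coding schemes, for all gains at once. The length of the line is also the quantity that appears in the four hardest outer bounds.

The ordering and the resulting proofs are our contribution; the strategies have earlier sources. Splitting the second message between the relays is used in [2], and the three-message Z channel of Lemma 3 belongs to the class solved by Cadambe, Jafar and Vishwanath [5]. Lemma 4 is essentially the one-layer step of the functional/private scheme of [2], and is close to the signal counting of [3], so we claim only its proof. Our converse reveals the same side information as [1]. It is phrased as successive reconstruction, in the spirit of the edge-cut and generalized cut-set bounds [6]–[8], with the standard counting argument in place of Fano's inequality (see [9] for strong converses in deterministic networks). No result from these papers is assumed.

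Section II describes the model and the counting bound. Section III gives the ordering and two one-layer schemes. Sections IV and V prove the theorems for the ZS and ZZ networks, and Section VI concludes.

## II. NOTATION AND PROBLEM STATEMENT

*Deterministic model:* Signals are vectors in $\mathbb F_2^q$, whose coordinates are called levels. A link of integer gain $g\in[0,q]$ moves the top $g$ bits of its input, in order, to the bottom $g$ levels of the receiver, and contributes zero elsewhere. Signals arriving at the same receiver are added. We write $x^+=\max(x,0)$.

### A. The Two Networks

Let $M_{ij}$ be the link from source $S_j$ to relay $R_i$, with gain $m_{ij}$. Let $N_{ij}$ be the link from $R_j$ to destination $D_i$, with gain $n_{ij}$. The relays and destinations receive, respectively,

$$Y_i'=M_{i1}X_1+M_{i2}X_2,\qquad Y_i=N_{i1}X_1'+N_{i2}X_2',\qquad i=1,2.$$

In both networks $m_{21}=0$. The ZS network also has $n_{12}=0$, and the ZZ network has $n_{21}=0$.

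We discard transmitted bits that reach no receiver, and received levels that no link reaches. Thus the number of bits in a transmitted or received signal is the largest gain leaving or entering its node. The output of a single link has as many bits as its gain.

In a code of length $n$, the messages $W_1,W_2$ are independent, and $W_i$ is uniform on a set $\mathcal W_i$ with $|\mathcal W_i|\ge 2^{nr_i}$. Each signal now denotes a block of $n$ vectors. The block $X_i$ is a function of $W_i$, the block $X_i'$ is a function of $Y_i'$, and $D_i$ estimates $W_i$ from $Y_i$. The relay maps are arbitrary, so the converses also cover causal relays.

A pair $(r_1,r_2)\geq 0$ is *admissible* if the error probability can be made arbitrarily small. The capacity region is the closure of the set of admissible pairs.

Both regions below are defined by integer upper bounds on $r_1$, $r_2$ and $r_1+r_2$, so their vertices are integer points. By time sharing, it suffices to achieve their integer points.

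### B. A Counting Bound

Fix a code, and call a message pair *good* if both destinations decode it correctly.

**Lemma 1.** *Let $\emptyset\ne K\subseteq\{1,2\}$. Suppose a list of signals has at most $\ell$ bits per channel use, and that a good pair is determined by this list together with the messages $W_i$, $i\notin K$. Then the probability of correct decoding is at most*

$$2^{\,n(\ell-\sum_{i\in K}r_i)}.$$

*In particular, if every code has such a list, every admissible pair satisfies $\sum_{i\in K}r_i\le \ell$.*

*Proof:* There are at most $2^{n\ell}\prod_{i\notin K}|\mathcal W_i|$ good pairs. Divide by $|\mathcal W_1||\mathcal W_2|$. ∎

The same bound holds for randomized codes, by conditioning on the randomness.

## III. TRANSMISSION TECHNIQUES FOR ONE LAYER

A *Z channel with gains $(a,b,c)$* has transmitters $F_1,F_2$ and receivers $G_1,G_2$. Its links are $F_1\to G_1$, $F_2\to G_1$ and $F_2\to G_2$, with gains $a$, $b$ and $c$, respectively. Every layer of our networks is such a channel:

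| Layer | $(F_1,F_2,G_1,G_2)$ | $(a,b,c)$ |
|---|---|---|
| First, in both networks | $(S_1,S_2,R_1,R_2)$ | $(m_{11},m_{12},m_{22})$ |
| Second, in ZS | $(R_2,R_1,D_2,D_1)$ | $(n_{22},n_{21},n_{11})$ |
| Second, in ZZ | $(R_1,R_2,D_1,D_2)$ | $(n_{11},n_{12},n_{22})$ |

### A. Ordering the Levels

Define the *width* of the channel by

$$s=\max(a,b)+(c-b)^+=\max(b,c)+(a-b)^+. \tag{1}$$

Call the integers $1,\dots,s$ *slots*. Let $A$ be the last $a$ slots, let $C$ be the first $c$ slots, and let $B$ be the $b$ slots $j$ with $(c-b)^+<j\le\max(b,c)$.

**Lemma 2.** *We have $A\cap C\subseteq B$. After renaming levels, the inputs of the channel are arbitrary vectors $x_1,x_2\in\mathbb F_2^s$ supported on $A$ and $B\cup C$, respectively. The outputs are*

$$y_1=(x_1+x_2)|_{A\cup B},\qquad y_2=x_2|_C. \tag{2}$$

*Proof:* Divide the slots into three consecutive blocks, of lengths $(c-b)^+$, $b$ and $(a-b)^+$.

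- The middle block is $B$. It lists the top $b$ bits of $F_2$, starting from the top. Each of its slots also names the level of $G_1$ on which that bit lands, so the lowest level of $G_1$ comes last.
- The left block lists the remaining bits of $F_2$, which reach only $G_2$.
- The right block lists the remaining levels of $G_1$, which only $F_1$ reaches.

Give each bit of $F_1$ the slot of the level on which it lands. Then $F_1$ writes on the last $\min(a,b)$ slots of $B$ and on the right block, and these form $A$. Likewise $G_2$ hears the left block and the first $\min(b,c)$ slots of $B$, and these form $C$. This gives (2). Finally, $A$ misses the left block and $C$ misses the right block, so $A\cap C\subseteq B$. ∎

For the converses we use the $s$-bit vector $\Sigma=x_1+x_2$. **It contains the observation of $G_1$, and together with either input it determines the other input.** We write $s_1,\Sigma_1$ and $s_2,\Sigma_2$ for these objects in the first and second layers.

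### B. Interference Separation

The first scheme gives each link its own slots.

**Lemma 3.** *Let $\alpha,\beta,\gamma$ be nonnegative integers with $\alpha\le a$, $\gamma\le c$ and*

$$\beta\le b,\qquad \alpha+\beta\le\max(a,b),\qquad \beta+\gamma\le\max(b,c),\qquad \alpha+\beta+\gamma\le s. \tag{3}$$

*Then one channel use carries $\alpha$ bits from $F_1$ to $G_1$, $\beta$ bits from $F_2$ to $G_1$, and $\gamma$ bits from $F_2$ to $G_2$.*

*Proof:* Put $p=\max\big(\gamma,(c-b)^+\big)$. By (1), the four inequalities in (3) say exactly that

$$p+\beta\le\min\big(\max(b,c),\,s-\alpha\big).$$

Hence the last $\alpha$ slots, the slots $p+1,\dots,p+\beta$, and the first $\gamma$ slots are disjoint subsets of $A$, $B$ and $C$, respectively. Write the three messages on these sets, and zeros elsewhere. By (2), each receiver reads its bits directly. ∎

### C. Prescribed Interference

The second scheme lets the signals mix, but fixes exactly how.

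**Lemma 4.** *Let $0\le r_1\le a$ and $0\le r_2\le c$ be integers, and put $d=(r_1+r_2-s)^+$. Then $d\le\min(r_1,r_2,b)$. For every integer $k$ with*

$$d\le k\le\min(r_1,r_2,b),$$

*there is a linear scheme for one channel use with the following effect. If $F_1$ holds $u\in\mathbb F_2^{r_1}$ and $F_2$ holds $v\in\mathbb F_2^{r_2}$, then $G_2$ obtains $v$, and $G_1$ obtains*

$$u+(v_1,\dots,v_k,0,\dots,0).$$

*Proof:* Let $U\subseteq A$ be the last $r_1$ slots and $V\subseteq C$ the first $r_2$ slots. Then $|U\cap V|=d$, and $U\cap V\subseteq B$ by Lemma 2. This proves the first claim. It also lets us choose a set $T$ of $k$ slots with

$$U\cap V\subseteq T\subseteq B.$$

Label the slots of $T$ by $1,\dots,k$. Since $k\le r_1$, we can label $U\setminus T$ so that each of $1,\dots,r_1$ occurs exactly once in $U$. Similarly, label $V\setminus T$ so that each of $1,\dots,r_2$ occurs exactly once in $V$. The sets $U\setminus T$ and $V\setminus T$ are disjoint, so no slot is labelled twice.

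Now $F_1$ writes $u_i$ on the slot of $U$ labelled $i$, and $F_2$ writes $v_i$ on every slot of $V\cup T$ labelled $i$. All other inputs are zero. Receiver $G_2$ reads $v$ from $V$.

For each $i\le r_1$, receiver $G_1$ adds its observations over the slots of $U\cup T$ labelled $i$. Transmitter $F_1$ contributes $u_i$ to this sum exactly once. Because $(U\cup T)\cap(V\cup T)=T$, transmitter $F_2$ contributes only through $T$. It therefore contributes $v_i$ once if $i\le k$, and nothing otherwise. ∎

## IV. THE ZS NETWORK

Here $m_{21}=n_{12}=0$. The inequalities are numbered as in [1].

**Theorem 1** ([1]). *A nonnegative pair $(r_1,r_2)$ lies in the capacity region of the ZS network if and only if*

$$\begin{aligned}
r_1&\le m_{11}, &&\text{(ZS-1)}\\
r_1&\le n_{11}, &&\text{(ZS-2)}\\
r_2&\le \max(m_{12},m_{22}), &&\text{(ZS-3)}\\
r_2&\le \max(n_{21},n_{22}), &&\text{(ZS-4)}\\
r_2&\le m_{12}+n_{22}, &&\text{(ZS-5)}\\
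r_2&\le m_{22}+n_{21}, &&\text{(ZS-6)}\\
r_1+r_2&\le \max(m_{11},m_{12})+n_{22}, &&\text{(ZS-7)}\\
r_1+r_2&\le m_{22}+\max(n_{11},n_{21}), &&\text{(ZS-8)}\\
r_1+r_2&\le \max(m_{11},m_{12})+(m_{22}-m_{12})^+, &&\text{(ZS-9)}\\
r_1+r_2&\le \max(n_{21},n_{22})+(n_{11}-n_{21})^+. &&\text{(ZS-10)}
\end{aligned}$$

The last two right-hand sides are the widths $s_1$ and $s_2$.

### A. Necessity: The Converse

Each row below is an application of Lemma 1. The number of bits in the list, per channel use, is the right-hand side of the bound. The last column reconstructs a good message pair from the list and the given message.

Each step uses a channel equation, the definition of $\Sigma_1$ or $\Sigma_2$, or one of the maps $W_i\mapsto X_i$, $Y_i'\mapsto X_i'$ and $Y_i\mapsto W_i$. The last map is valid on good pairs. Since $R_2$ hears only $S_2$, the signal $X_2$ determines $X_2'$.

| Bound | Given | List | Recovered in turn |
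|---|---|---|---|
| ZS-1 | $W_2$ | $M_{11}X_1$ | $X_2,Y_1',X_1',Y_1,W_1$ |
| ZS-2 | $W_2$ | $Y_1$ | $W_1$ |
| ZS-3 | $W_1$ | $X_2$ | $X_1,Y_1',X_1',X_2',Y_2,W_2$ |
| ZS-4 | $W_1$ | $Y_2$ | $W_2$ |
| ZS-5 | $W_1$ | $M_{12}X_2,\ N_{22}X_2'$ | $X_1,Y_1',X_1',Y_2,W_2$ |
| ZS-6 | $W_1$ | $Y_2',\ N_{21}X_1'$ | $X_2',Y_2,W_2$ |
| ZS-7 | none | $Y_1',\ N_{22}X_2'$ | $X_1',Y_1,Y_2,W_1,W_2$ |
| ZS-8 | none | $Y_2',\ X_1'$ | $X_2',Y_1,Y_2,W_1,W_2$ |
| ZS-9 | none | $\Sigma_1$ | $Y_1',X_1',Y_1,W_1,X_1,X_2,X_2',Y_2,W_2$ |
| ZS-10 | none | $\Sigma_2$ | $Y_2,W_2,X_2,X_2',X_1',Y_1,W_1$ |

In the last two rows, decoding one message reveals one input of the layer. Subtracting it from $\Sigma_1$ or $\Sigma_2$ reveals the other input.

### B. Achievability

Fix an integer pair in the region, and put

$$\mu=\min(m_{22},n_{22}),\qquad t=(r_2-\mu)^+.$$

We route $W_1$ and $t$ bits of $W_2$ through $R_1$, and the other $r_2-t$ bits of $W_2$ through $R_2$. To do so, apply Lemma 3 with $(\alpha,\beta,\gamma)=(r_1,t,r_2-t)$ in the first layer and $(r_2-t,t,r_1)$ in the second.

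The hypotheses that do not involve $t$ are (ZS-1)–(ZS-4), (ZS-9) and (ZS-10). The hypotheses $r_2-t\le m_{22}$ and $r_2-t\le n_{22}$ hold by the choice of $t$. What remains is

$$t\le m_{12},\qquad t\le n_{21},\qquad r_1+t\le\max(m_{11},m_{12}),\qquad r_1+t\le\max(n_{11},n_{21}).$$

For $t=0$, these follow from (ZS-1) and (ZS-2). For $t=r_2-m_{22}$, they follow from (ZS-3), (ZS-6), (ZS-9) and (ZS-8), respectively. For $t=r_2-n_{22}$, they follow from (ZS-5), (ZS-4), (ZS-7) and (ZS-10), respectively; the last uses $s_2\le\max(n_{11},n_{21})+n_{22}$, which follows from (1). Our $t$ is one of these three numbers, so Theorem 1 is proved. ∎

## V. THE ZZ NETWORK

Here $m_{21}=n_{21}=0$. Both layers carry interference from the second flow to the first, and we make the two contributions equal.

**Theorem 2** ([1]). *A nonnegative pair $(r_1,r_2)$ lies in the capacity region of the ZZ network if and only if*

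$$\begin{aligned}
r_1&\le m_{11}, &&\text{(ZZ-1)}\\
r_2&\le m_{22}, &&\text{(ZZ-2)}\\
r_1&\le n_{11}, &&\text{(ZZ-3)}\\
r_2&\le n_{22}, &&\text{(ZZ-4)}\\
r_1+r_2&\le \max(m_{11},m_{12})+(m_{22}-m_{12})^++n_{12}, &&\text{(ZZ-5)}\\
r_1+r_2&\le \max(n_{11},n_{12})+(n_{22}-n_{12})^++m_{12}. &&\text{(ZZ-6)}
\end{aligned}$$

The last two right-hand sides are $s_1+n_{12}$ and $s_2+m_{12}$.

### A. Necessity: The Converse

Apply Lemma 1 to each row, with the conventions of Section IV-A.

| Bound | Given | List | Recovered in turn |
|---|---|---|---|
| ZZ-1 | $W_2$ | $M_{11}X_1$ | $X_2,X_2',Y_1',X_1',Y_1,W_1$ |
| ZZ-2 | $W_1$ | $Y_2'$ | $X_2',Y_2,W_2$ |
| ZZ-3 | $W_2$ | $N_{11}X_1'$ | $X_2,X_2',Y_1,W_1$ |
| ZZ-4 | $W_1$ | $Y_2$ | $W_2$ |
| ZZ-5 | none | $\Sigma_1,\ N_{12}X_2'$ | $Y_1',X_1',Y_1,W_1,X_1,X_2,X_2',Y_2,W_2$ |
| ZZ-6 | none | $\Sigma_2,\ M_{12}X_2$ | $Y_1,W_1,X_1,Y_1',X_1',X_2',Y_2,W_2$ |

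In row ZZ-5, the listed cross signal lets us form $Y_1$ from $X_1'$, and later $X_2=\Sigma_1-X_1$. In row ZZ-6, it lets us form $Y_1'$ from $X_1$, and later $X_2'=\Sigma_2-X_1'$.

### B. Achievability

Fix an integer pair in the region, and put

$$d_1=(r_1+r_2-s_1)^+,\qquad d_2=(r_1+r_2-s_2)^+,\qquad k=\max(d_1,d_2).$$

By (ZZ-1)–(ZZ-4), Lemma 4 applies to both layers. It gives $d_1\le\min(r_1,r_2,m_{12})$ and $d_2\le\min(r_1,r_2,n_{12})$. The bounds (ZZ-5) and (ZZ-6) give $d_1\le n_{12}$ and $d_2\le m_{12}$. Hence the same $k$ is allowed in both layers.

Let the messages be $u\in\mathbb F_2^{r_1}$ and $v\in\mathbb F_2^{r_2}$, and put $w=(v_1,\dots,v_k,0,\dots,0)\in\mathbb F_2^{r_1}$. Using Lemma 4 in the first layer, $R_1$ obtains $u+w$ and $R_2$ obtains $v$. The relays use these vectors as their inputs to Lemma 4 in the second layer. Then $D_2$ obtains $v$, and $D_1$ obtains

$$(u+w)+w=u.$$

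This proves Theorem 2. ∎

*Example:* Let the layers have gains $(1,1,1)$ and $(1,2,1)$, and let $r_1=r_2=1$. Then $k=1$, and $R_1$ receives $u+v$. In the second layer, $V=\{1\}$, $U=\{2\}$ and $B=\{1,2\}$. If we choose $T=\{2\}$, then $R_2$ repeats $v$ on slot 2 and the interference cancels over the air. If we choose $T=\{1\}$, then $D_1$ hears $v$ and $u+v$ separately and adds them. Thus neutralization and suppression, in the terminology of [1], are two choices of the same set $T$.

## VI. CONCLUSION

We have proved the ZS and ZZ capacity theorems by ordering the levels of each layer along a line. After this step, the two layers need only agree on one integer. For ZS it is the number $t$ of bits routed over the cross links, and for ZZ it is the number $k$ of bits that interfere. Every integer point of either region is achieved without error by a linear code of length one. Outside the regions, Lemma 1 shows that the probability of correct decoding decays exponentially in the block length.

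## REFERENCES

[1] S. Mohajer, S. N. Diggavi, C. Fragouli, and D. Tse, "Transmission techniques for relay-interference networks," arXiv:0812.1597, 2008.

[2] S. Mohajer, S. N. Diggavi, C. Fragouli, and D. Tse, "Approximate capacity of a class of Gaussian interference-relay networks," *IEEE Trans. Inf. Theory*, vol. 57, 2011. Preprint: arXiv:1005.0404.

[3] S. Mohajer, S. N. Diggavi, C. Fragouli, and D. Tse, "Capacity of deterministic Z-chain relay-interference network," in *Proc. IEEE Information Theory Workshop*, Volos, 2009, pp. 331–335.

[4] A. S. Avestimehr, S. N. Diggavi, and D. Tse, "A deterministic approach to wireless relay networks," arXiv:0710.3777, 2007.

[5] V. R. Cadambe, S. A. Jafar, and S. Vishwanath, "The capacity region of a class of deterministic Z channels," in *Proc. IEEE Int. Symp. Information Theory*, 2009.

[6] G. Kramer and S. A. Savari, "Edge-cut bounds on network coding rates," *J. Network and Systems Management*, vol. 14, 2006.

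[7] S. Kamath, V. Anantharam, D. Tse, and C.-C. Wang, "The two-unicast problem," arXiv:1506.01105, 2015.

[8] I. Shomorony and A. S. Avestimehr, "A generalized cut-set bound for deterministic multi-flow networks and its applications," arXiv:1404.4995, 2014.

[9] O. Kosut and J. Kliewer, "Strong converses are just edge removal properties," arXiv:1706.08172, 2017.
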